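\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\Dh}{\mathcal D_h}
\newcommand{\Eh}{\mathcal E_h}
\newcommand{\Mh}{\mathcal M_h}
\newcommand{\DD}{\mathbb D}
\newcommand{\bl}{\mathbf l}

\title[Sharp orders for entropy stable spectral elements]
{Sharp convergence orders and a skew correction for entropy stable
discontinuous spectral element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the worst-case convergence order of the flux-differencing
discontinuous Galerkin spectral element method of degree $k\ge2$ for
smooth solutions of nonlinear hyperbolic systems on uniform periodic
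Cartesian meshes. The known error bound is $O(h^k)$. Suppose that the
interface flux is strictly dissipative, or that it is entropy
conservative and $k$ is even. We prove order $k+1$ if no characteristic
speed in a coordinate direction vanishes, and order $k+\frac14$ if the
speeds have only simple zeros. The exponent $k+\frac14$ is sharp. For
even $k$ it is attained by the Euler equations with the Rusanov flux.
Without a condition on the speeds, the exponent $k$ is sharp. We then
add a skew term that pairs the jumps of the normal derivatives of
orders $k-1$ and $k$. The corrected method has the same unknowns,
diagonal mass matrix and entropy identity, and it converges with order
$k+1$ for every $k\ge1$, with no condition on the speeds.
\end{abstract}
\maketitle

\section{Introduction}

The discontinuous Galerkin spectral element method (DGSEM) collocates
a tensor-product polynomial of degree $k$ at the Gauss--Lobatto nodes
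of each cell. Its mass matrix is diagonal, and its differentiation
matrix satisfies summation by parts (SBP)~\cite{Gassner}. Combined with
Tadmor's two-point fluxes~\cite{Tadmor} through flux
differencing~\cite{FC}, it satisfies an entropy inequality without
exact integration~\cite{CFNF,GWK,CS}. For this reason it has become a
standard discretization of compressible flow.

Its accuracy is less well understood. The classical estimates for DG
methods~\cite{ZS}, and their extension to sufficiently accurate
quadrature~\cite{HS}, do not cover flux differencing. Reduced orders
were observed by Chen and Shu~\cite{CS}. Hindenlang and
Gassner~\cite{HG} found that the observed order depends on the
interface flux and on the parity of $k$. Convergence proofs are recent.
Worku, Del Rey Fern\'andez, and Zingg~\cite{WDZ} treated continuous SBP
schemes for homogeneous fluxes. Ranocha~\cite{Ranocha} treated general
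entropy-conservative SBP schemes, and Chen, Liu, and Shu~\cite{CLS}
treated nodal DG schemes on simplices with dissipative interface
fluxes. For degree $k$ both papers obtain $O(h^k)$, the size of the
truncation error. Ranocha observes better rates for even $k$ and leaves
an optimal analysis open. Chen, Liu, and Shu observe up to half an
order more than they prove, and suggest that their bound may not be
sharp. This leaves two questions. What is the true order of the method?
If it is below $k+1$, can order $k+1$ be recovered while keeping the
diagonal mass matrix and the entropy balance?

Our starting point is an idea of Liu~\cite{Liu}, who studied an exactly
integrated DG method for scalar equations on merged cut cells. Liu uses
the parity of Legendre polynomials to isolate the leading error on a
face between congruent cells. When this error does not cancel, it is
removed by a skew form in the jumps of the solution and of its $k$th
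normal derivative, and this form does not enter the energy balance.
Parity effects for central fluxes were analyzed earlier by Liu, Shu,
and Zhang~\cite{LSZ}. We also use the relative entropy
method~\cite{Dafermos}, whose discrete versions appear
in~\cite{Ranocha,Liu}, and correction functions of the kind used in DG
superconvergence theory~\cite{CZZ}.

Collocation changes the nature of the leading error. With exact
integration, the $L^2$ projection leaves only a face error. In the
DGSEM the leading error is a volume term, a multiple of the $k$th
Legendre polynomial. A small change of the solution can absorb this
term only by inverting the flux Jacobian, and accuracy can therefore be
lost where a characteristic speed vanishes. On the other hand, the
$k$th Legendre coefficient of a test function is a difference of two
face values of its $(k-1)$st derivative. This moves the volume error to
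the faces, where a skew form of Liu's type cancels it. Our form pairs
the derivatives of orders $k-1$ and $k$, and it is needed for both
parities.

Table~\ref{tab} collects the results. There $\sigma(x,t)$ is comparable
to the smallest modulus of a characteristic speed in a coordinate
direction. The middle column covers speeds with simple zeros.

\begin{table}[ht]
\centering
\caption{Convergence orders for $k\ge2$. In two and three dimensions,
every entry below $k+1$ is attained.}\label{tab}
\begin{tabular}{lccc}
\toprule
&$\sigma>0$&$|\{\sigma\le\delta\}|\le C\delta$&any $\sigma$\\
\midrule
entropy-conservative flux, $k$ odd &$k$&$k$&$k$\\
entropy-conservative flux, $k$ even&$k+1$&$k+\frac14$&$k$\\
strictly dissipative flux          &$k+1$&$k+\frac14$&$k$\\
\midrule
either flux, with skew correction  &$k+1$&$k+1$&$k+1$\\
\bottomrule
\end{tabular}
\end{table}

Thus the improvement for even degrees holds away from sonic points but
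fails in general, and no general $O(h^{k+1/2})$ estimate is possible.
The losses occur in standard problems. We give a solution of Burgers'
equation for which the local Lax--Friedrichs flux yields order exactly
$k+\frac12$. We also give a solution of the Euler equations for which
the Rusanov flux yields order exactly $k+\frac14$ for every even $k$.
All results are semidiscrete and concern uniform periodic Cartesian
meshes.

Section~\ref{sec:mesh} introduces the mesh and the discrete operators.
Section~\ref{sec:method} defines the two methods and states the main
theorems. The upper bounds are proved in Section~\ref{sec:spatial}, and
the lower bounds in Section~\ref{sec:examples}.
Section~\ref{sec:concluding} lists the questions that remain.

\section{The mesh and the Lobatto operators}\label{sec:mesh}

Let $\Omega=(\R/2\pi\mathbb Z)^d$, $d\le3$, be divided into cubes of
side $h$. Fix $k\ge1$ and put $\kappa=k(k+1)$. The Legendre polynomial
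$L_j$ has the parity of $j$, and
\begin{equation}\label{eq:legendre}
\begin{gathered}
 L_j(1)=1,\qquad L_j'(1)=\tfrac12j(j+1),\\
 \bigl((\xi^2-1)L_k'\bigr)'=\kappa L_k,\qquad
 L_{k-1}'=\xi L_k'-kL_k .
\end{gathered}
\end{equation}
The Lobatto nodes $-1=\xi_0<\dots<\xi_k=1$ are the zeros of
$(\xi^2-1)L_k'$. The weights $\omega_j=2/(\kappa L_k(\xi_j)^2)$ give a
rule exact to degree $2k-1$.

Let $V_h$ be the space of discontinuous piecewise $\mathbb Q_k$
functions, scalar or vector-valued. We identify $v\in V_h$ with its
values $v_i$ at the tensor Lobatto nodes $x_i$. A point shared by
several cells is counted once for each cell. Products and nonlinear
functions are evaluated nodally. With quadrature weights
$H_i\asymp h^d$, set $(u,v)_h=\sum_iH_iu_i\cdot v_i$ and
$\norm v^2=(v,v)_h$. This norm is uniformly equivalent to the $L^2$
norm on $V_h$.

The faces normal to the $m$th axis form $\mathcal F_m$. On such a face,
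$v^-$ and $v^+$ are the traces from smaller and larger $x_m$. We write
$\jp v=v^--v^+$ and $\{v\}=(v^-+v^+)/2$, and we denote the Lobatto
inner product and norm on $F$ by $\langle\cdot,\cdot\rangle_F$ and
$\norm\cdot_F$. The \emph{patch} $P_i$ is the union of the cell of
$x_i$ and its face neighbors, and $v_i^*$ is the largest nodal value of
$|v|$ in these cells. Clearly
\begin{equation}\label{eq:inverse}
 \max_i|v_i|\le Ch^{-d/2}\norm v,\qquad
 \sum_F\norm{v^\pm}_F^2\le Ch^{-1}\norm v^2,\qquad
 \norm{v^*}\le C\norm v .
\end{equation}
Throughout, $h$ is sufficiently small, and $c,C>0$ do not depend on $h$.

In one dimension define $D$ and $J$ by
\[
 (Du,v)_h=\sum_K\int_Ku'v\,dx-\sum_F\jp u\{v\},\qquad
 (Ju,v)_h=\frac12\sum_F\jp u\jp v .
\]
Then $D$ is skew, $J$ is symmetric, and both annihilate constants. At
the interior nodes of a cell, $Du=u'$ and $Ju=0$. An end node has
weight $h/\kappa$, so there
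\begin{equation}\label{eq:nodal}
 Du=u'-\frac{\kappa}{2h}\jp u,\qquad Ju=\pm\frac{\kappa}{2h}\jp u ,
\end{equation}
with the plus sign at the right end of the cell. In $d$ dimensions,
$D_m$ and $J_m$ apply these operators along the grid lines in direction
$m$. Their entries are $O(h^{-1})$, and row $i$ involves only nodes of
$P_i$. For a Lipschitz function $g$ we therefore have
\begin{equation}\label{eq:freeze}
 J_m(gv)=gJ_mv,\qquad
 |D_m(gv)-gD_mv|_i\le C\norm{\nabla g}_{L^\infty(P_i)}v_i^* .
\end{equation}

A \emph{pattern} is a polynomial $p$ of degree at most $k$ in the local
coordinate $\xi\in[-1,1]$, repeated in every cell. In $d$ dimensions,
$p^{[m]}$ is this pattern in the $m$th local coordinate. It is
annihilated by $D_l$ and $J_l$ for $l\ne m$. Let $\chi$ be the pattern
with nodal values $(-\kappa,0,\dots,0,\kappa)$. For continuous $g$,
\begin{equation}\label{eq:chi}
 (g\chi^{[m]},v)_h=h\sum_{F\in\mathcal F_m}\langle g,\jp v\rangle_F .
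\end{equation}

\begin{lemma}[Parity identities]\label{lem:parity}
For even $k$,
\[
 hDL_{k-1}=-2kL_k,\qquad hJL_{k-1}=\chi,\qquad
 hDL_k=\chi,\qquad JL_k=0 .
\]
For odd $k$,
\[
 hDL_{k-1}=-2kL_k+\chi,\qquad JL_{k-1}=0,\qquad
 DL_k=0,\qquad hJL_k=\chi .
\]
\end{lemma}
\begin{proof}
The pattern $L_j$ has jump $2$ for odd $j$ and jump $0$ for even $j$.
This and \eqref{eq:nodal} give the formulas for $J$. At interior nodes,
$hDL_k=2L_k'=0$ and $hDL_{k-1}=2L_{k-1}'=-2kL_k$ by
\eqref{eq:legendre}. At $\xi=1$, the value of $hDL_j$ is $j(j+1)$ for
even $j$ and $j(j+1)-\kappa$ for odd $j$. Since $k(k-1)=\kappa-2k$,
these are the asserted values. The values at $\xi=-1$ follow by parity.
\end{proof}

\section{The method and the main results}\label{sec:method}

We write a system with a strictly convex entropy in its entropy
variables:
\begin{equation}\label{eq:pde}
 \partial_tu(W)+\sum_{m=1}^d\partial_mf_m(W)=0,\qquad
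 u=\Phi',\quad f_m=\psi_m' .
\end{equation}
The potentials $\Phi,\psi_m$ are smooth on an open convex set
$\mathcal W\subset\R^n$, and $\Phi''$ is positive definite. The entropy
is $\eta(w)=w\cdot u(w)-\Phi(w)$. We fix a solution
$W\in C^{k+2}(\Omega\times[0,T];\mathcal W)$ and put
\[
 A_0=\Phi''(W),\qquad A_m=\psi_m''(W),\qquad
 \sigma=\min_{1\le m\le d}\ \min_{|z|=1}|A_mz| .
\]
The characteristic speeds in direction $m$ are the eigenvalues of
$A_0^{-1/2}A_mA_0^{-1/2}$. Hence the Lipschitz function $\sigma$ is
comparable to the smallest modulus of these speeds.

\subsection{Fluxes and the skew correction}
Let $F_m(a,b)$ be smooth two-point fluxes with
\begin{equation}\label{eq:tadmor}
\begin{gathered}
 F_m(a,b)=F_m(b,a),\qquad F_m(a,a)=f_m(a),\\
 (a-b)\cdot F_m(a,b)=\psi_m(a)-\psi_m(b).
\end{gathered}
\end{equation}
One choice is Tadmor's flux $\int_0^1\psi_m'(a+s(b-a))\,ds$. The
interface flux is
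\[
 \widehat F_m(a,b)=F_m(a,b)+\tfrac12\Lambda_m(a,b)(a-b).
\]
We always assume that the matrices $\Lambda_m$ are locally Lipschitz,
and that $z\cdot\Lambda_m(a,b)z\ge0$ for all $z$ when $(a,b)$ is near
the diagonal. Two cases are singled out:
\begin{itemize}
\item[(C)] \emph{entropy conservative}: $\Lambda_m\equiv0$ for all $m$;
\item[(D)] \emph{strictly dissipative}: $z\cdot\Lambda_m(a,a)z>0$ for
all $m$, $a$, and $z\ne0$.
\end{itemize}
The Rusanov flux
$\frac12(f_m(a)+f_m(b))+\frac12\lambda(a,b)(u(a)-u(b))$, with a
positive locally Lipschitz $\lambda$, is of type (D). Indeed,
$f_m(a)+f_m(b)-2F_m(a,b)$ vanishes to second order on the diagonal, so
one can take $\Lambda_m(a,a)=\lambda(a,a)\Phi''(a)$. When written
without arguments, $\Lambda_m$ means $\Lambda_m(W,W)$.

Put $c_k=k!/(2k)!$. The correction $S_m$ is defined by
\begin{equation}\label{eq:skew}
 (S_mu,v)_h=\frac{c_k^2}{k}h^{2k-1}\sum_{F\in\mathcal F_m}
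 \Bigl(\bigl\langle\jp{\partial_m^{k-1}u},\jp{\partial_m^kv}\bigr\rangle_F
 -\bigl\langle\jp{\partial_m^ku},\jp{\partial_m^{k-1}v}\bigr\rangle_F\Bigr).
\end{equation}
Like $D_m$, it is skew, annihilates constants, acts along grid lines,
and has entries $O(h^{-1})$ confined to the patches.

The semidiscrete solution $w(t)\in V_h$ satisfies $w_i(0)=W(x_i,0)$ and
\begin{equation}\label{eq:scheme}
 \partial_tu(w)+N_h(w)=0,
\end{equation}
where
\begin{equation}\label{eq:operator}
\begin{split}
 (N_h(w),v)_h={}&2\sum_m\sum_{i,j}H_i(\DD_m)_{ij}\,F_m(w_i,w_j)\cdot v_i\\
 &+\frac12\sum_m\sum_{F\in\mathcal F_m}
   \bigl\langle\Lambda_m(w^-,w^+)\jp w,\jp v\bigr\rangle_F .
\end{split}
\end{equation}
The \emph{standard method} has $\DD_m=D_m$. By \eqref{eq:nodal}, it is
the usual flux-differencing DGSEM \cite{CFNF,GWK} with volume flux
$F_m$ and interface flux $\widehat F_m$. The \emph{corrected method}
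has $\DD_m=D_m+S_m$. It still couples only face neighbors, and it needs
at most $(k+1)^2$ further flux evaluations per face and grid line.

\subsection{Error and stability}
Let
\[
 \Eh=\sup_{0\le t\le T}\norm{w(t)-W(t)},
\]
with $\Eh=\infty$ if $w$ does not exist on all of $[0,T]$. Since the
interpolation error is $O(h^{k+1})$, all bounds below hold also for the
$L^2(\Omega)$ error.

\begin{theorem}[The corrected method]\label{thm:corrected}
Let $k\ge1$. Both methods conserve $\sum_iH_iu(w_i)$ and satisfy
\begin{equation}\label{eq:entropy}
 \frac d{dt}\sum_iH_i\eta(w_i)=-\frac12\sum_m\sum_{F\in\mathcal F_m}
 \bigl\langle\Lambda_m(w^-,w^+)\jp w,\jp w\bigr\rangle_F .
\end{equation}
The corrected method satisfies $\Eh\le Ch^{k+1}$.
\end{theorem}

\begin{theorem}[The standard method]\label{thm:standard}
Let $k\ge2$. The standard method satisfies $\Eh\le Ch^k$. Assume
further that {\rm(D)} holds, or that {\rm(C)} holds and $k$ is even.
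\begin{itemize}
\item[(a)] If $\sigma>0$ on $\Omega\times[0,T]$, then $\Eh\le Ch^{k+1}$.
\item[(b)] For arbitrary $\sigma$,
\[
 \Eh\le Ch^k\Theta_h,\qquad
 \Theta_h^2=\sup_{0\le t\le T}\int_\Omega\frac{h}{h+\sigma(x,t)^2}\,dx .
\]
In particular, $\Eh\le Ch^{k+1/4}$ if
\begin{equation}\label{eq:thin}
 |\{x:\sigma(x,t)\le\delta\}|\le C\delta
 \qquad(\delta>0,\ 0\le t\le T).
\end{equation}
\end{itemize}
\end{theorem}

The first bound in Theorem~\ref{thm:standard} is the known one
\cite{Ranocha,CLS}, and it is included for completeness.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $k\ge2$, $d\in\{2,3\}$, and $\Lambda_m\equiv\lambda I$ with a
constant $\lambda\ge0$. In each of the following cases there are a
system \eqref{eq:pde}, fluxes \eqref{eq:tadmor}, and a smooth solution
for which the standard method has the stated error.
\begin{itemize}
\item[(a)] If $\lambda=0$ and $k$ is odd, then $\Eh\ge ch^k$ for a
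solution with $\sigma>0$.
\item[(b)] For every $\lambda$ and $k$, $\Eh\ge ch^k$ for a solution
with $\sigma\equiv0$.
\item[(c)] If $\lambda>0$ or $k$ is even, then $\Eh\ge ch^{k+1/4}$ for
a solution satisfying \eqref{eq:thin}.
\end{itemize}
Parts {\rm(a)} and {\rm(b)} hold also for $d=1$, as does {\rm(c)} when
$\lambda>0$ and $k$ is even.
\end{theorem}

\section{Interpolation and spatial error analysis}\label{sec:spatial}

We first compute the leading truncation error and show that the
correction removes it.

\begin{lemma}[Cancellation on faces]\label{lem:cancel}
For $g\in C^{k+2}$, at every node,
\begin{align}
 D_mg&=\partial_mg-c_kh^k(\partial_m^{k+1}g)L_k^{[m]}+O(h^{k+1}),
 \label{eq:Derror}\\
 (D_m+S_m)g&=\partial_mg+O(h^{k+1}).\label{eq:Serror}
\end{align}
The constants depend only on $k$ and $\norm g_{C^{k+2}}$.
\end{lemma}
\begin{proof}
The operators act along lines and have local $O(h^{-1})$ entries. By
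Taylor's theorem it suffices to prove both formulas, without remainder,
for $d=1$ and for $g$ a polynomial of degree $k+1$ on a cell $K$ and
its two neighbors. Write $G=g^{(k+1)}$, let $Ig$ be the Lobatto
interpolant, and put $\pi=g-Ig$.

\textit{1. The volume error.}
On each cell $\pi$ is a multiple of $(\xi^2-1)L_k'$. By
\eqref{eq:legendre}, $\partial_x\pi$ is then a multiple of $L_k$. Since
$\partial_x^kL_k=h^{-k}/c_k$ and $\partial_x^{k+1}\pi=G$,
\[
 \partial_x\pi=c_kh^kGL_k .
\]
The interpolant has no jumps, so $Dg=g'-\partial_x\pi$. This proves
\eqref{eq:Derror}.

\textit{2. The derivative jumps.}
The function $\pi$ is the same polynomial in $\xi$ on all three cells,
and it has the parity of $k+1$. Hence $\partial_x^{k-1}\pi$ is even in
$\xi$, and $\partial_x^k\pi=Gh\xi/2$. On both faces of $K$ this gives
\[
 \jp{\partial_x^{k-1}Ig}=0,\qquad \jp{\partial_x^kIg}=-hG .
\]

\textit{3. From the faces to the volume.}
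Let $v\in V_h$ be supported in $K$, and let $\hat v$ be its $k$th
Legendre coefficient. Then
\[
 \sum_F\jp{\partial_x^{k-1}v}=h\,\partial_x^kv|_K
 =\frac{h^{1-k}}{c_k}\hat v .
\]
The Lobatto rule is exact to degree $2k-1$, and
$\sum_j\omega_jL_k(\xi_j)^2=2/k$. Thus $(L_k,v)_h=h\hat v/k$.
Substitution in \eqref{eq:skew} gives
\[
 (Sg,v)_h=\frac{c_k^2}{k}h^{2k}G\,\frac{h^{1-k}}{c_k}\hat v
 =c_kh^kG\,(L_k,v)_h .
\]
Therefore $Sg=\partial_x\pi$ on $K$, which proves \eqref{eq:Serror}.
\end{proof}

For $Z(t)\in V_h$ define the residual $r(Z)=\partial_tu(Z)+N_h(Z)$.
Define also the $C^1$ vector fields
\begin{equation}\label{eq:tau}
 \tau_m(x,t)=2c_k\,\partial_{y_m}^{k+1}
 F_m\bigl(W(x,t),W(y,t)\bigr)\big|_{y=x}.
\end{equation}

\begin{lemma}[Truncation and linearization]\label{lem:trunc}
For the corrected method, $r(W)=O(h^{k+1})$ at every node. For the
standard method,
\begin{equation}\label{eq:trunc}
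 r(W)=-h^k\sum_m\tau_mL_k^{[m]}+O(h^{k+1}),
\end{equation}
and, if $\max_i|\zeta_i|$ is below a fixed constant,
\begin{equation}\label{eq:linear}
 N_h(W+\zeta)-N_h(W)=\sum_m(A_mD_m\zeta+\Lambda_mJ_m\zeta)
 +O\bigl(\zeta^*+h^{-1}(\zeta^*)^2\bigr).
\end{equation}
\end{lemma}
\begin{proof}
Symmetry and consistency give
$\partial_aF_m(a,a)=\partial_bF_m(a,a)=\frac12\psi_m''(a)$. Hence
$g(y)=2F_m(W(x_i),W(y))$ satisfies
$\partial_mg(x_i)=\partial_mf_m(W)(x_i)$. Apply Lemma~\ref{lem:cancel}
to $g$ at $x_i$, and use \eqref{eq:pde} and $\jp W=0$. This proves the
statements about $r(W)$.

For $x_j\in P_i$, Taylor's theorem gives
\[
 2F_m(W_i+\zeta_i,W_j+\zeta_j)-2F_m(W_i,W_j)
 =A_m(x_i)(\zeta_i+\zeta_j)+O\bigl(h\zeta_i^*+(\zeta_i^*)^2\bigr).
\]
Multiply by $(D_m)_{ij}$ and sum over $j$. The term with $\zeta_i$
drops out because the row sums vanish. On a face,
\[
 \Lambda_m(W+\zeta^-,W+\zeta^+)\jp\zeta
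 =\Lambda_m\jp\zeta+O\bigl((\zeta^*)^2\bigr).
\]
These two expansions prove \eqref{eq:linear}.
\end{proof}

For the standard method we absorb \eqref{eq:trunc} by perturbing $W$.
Let $\alpha_m,\beta_m$ be vector fields, Lipschitz in $(x,t)$ and
possibly depending on $h$. Write $\mathbf a$ for their collection, and
assume $h^k|\mathbf a|\le C$. Set
\begin{equation}\label{eq:Z}
 Z=W+\zeta,\qquad
 \zeta=h^{k+1}\sum_m\bigl(\alpha_mL_{k-1}^{[m]}+\beta_mL_k^{[m]}\bigr).
\end{equation}
Then $\zeta=O(h)$, so the remainder in \eqref{eq:linear} is
$O(\zeta^*)$. Moreover
$\partial_tu(Z)-\partial_tu(W)=O(|\zeta|+|\zeta_t|)$. Combining
Lemma~\ref{lem:trunc}, \eqref{eq:freeze}, and Lemma~\ref{lem:parity},
we obtain
\begin{equation}\label{eq:expansion}
 r(Z)=h^k\sum_m\Bigl(-(\tau_m+2kA_m\alpha_m)L_k^{[m]}
       +g_m\chi^{[m]}\Bigr)+R,
\end{equation}
where
\begin{gather}
 g_m=\begin{cases}
 \Lambda_m\alpha_m+A_m\beta_m,&k\text{ even},\\
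 A_m\alpha_m+\Lambda_m\beta_m,&k\text{ odd},
 \end{cases}\label{eq:g}\\
 |R_i|\le Ch^{k+1}\sup_{P_i}\Bigl(1+|\mathbf a|+|\partial_t\mathbf a|
   +\max_{m\ge1}|A_m(x_i)|\,|\nabla\mathbf a|\Bigr).\label{eq:R}
\end{gather}

Put $\Dh(v)=\sum_F\norm{\jp v}_F^2$ in case (D), and $\Dh(v)=0$
otherwise. We call $Z$ an \emph{$\varepsilon_h$-approximation} if it is
Lipschitz in $t$ and, for almost every $t$ and all $v\in V_h$,
\begin{equation}\label{eq:approx}
\begin{gathered}
 |Z_i-W_i|\le Ch,\qquad |\partial_tZ_i|\le C,\qquad
 \norm{Z-W}\le C\varepsilon_h,\\
 |(r(Z),v)_h|\le C\varepsilon_h\bigl(\norm v+\Dh(v)^{1/2}\bigr).
\end{gathered}
\end{equation}

\begin{lemma}[Weak residual]\label{lem:residual}
Let $k\ge2$. Assume {\rm(D)}, or {\rm(C)} with $k$ even. The standard
method has an $h^k\Theta_h$-approximation. If $\sigma>0$, it has an
$h^{k+1}$-approximation.
\end{lemma}
\begin{proof}
\textit{1. Invertible Jacobians.}
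If $\sigma>0$, take
\[
 \alpha_m=-\frac1{2k}A_m^{-1}\tau_m,\qquad
 \beta_m=\begin{cases}
 -A_m^{-1}\Lambda_m\alpha_m,&k\text{ even},\\
 -\Lambda_m^{-1}A_m\alpha_m,&k\text{ odd}.
 \end{cases}
\]
For odd $k$ we are in case (D), so $\Lambda_m$ is invertible. These
fields are Lipschitz and independent of $h$. The sum in
\eqref{eq:expansion} vanishes, and $r(Z)=O(h^{k+1})$.

\textit{2. A regularized inverse.}
In general put $\mu=(h+\sigma^2)^{-1}$, so that $c\le\mu\le h^{-1}$,
and take
\[
 \alpha_m=-\frac1{2k}A_m(A_m^2+h)^{-1}\tau_m,\qquad\beta_m=0 .
\]
The matrix $A_m(A_m^2+h)^{-1}$ is the real part of
$B=(A_m-\mathrm i\sqrt h)^{-1}$. Since $A_m$ is symmetric,
$|B|\le\mu^{1/2}$. Every space or time derivative satisfies
$\partial B=-B(\partial A_m)B$. Hence
\[
 |\alpha_m|\le C\mu^{1/2},\qquad |\nabla_{x,t}\alpha_m|\le C\mu,
\]
and
\[
 |\tau_m+2kA_m\alpha_m|=|h(A_m^2+h)^{-1}\tau_m|\le Ch\mu .
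\]
The function $\mu^{-1/2}$ is uniformly Lipschitz and at least
$\sqrt h$. The values of $\mu$ on a patch are therefore comparable, and
its nodal sums are comparable to its integrals. Since $h\mu\le1$,
\[
 \norm{h\mu}\le\norm{(h\mu)^{1/2}}\le C\Theta_h .
\]
The first line of \eqref{eq:approx} follows with
$\varepsilon_h=h^k\Theta_h$. The terms with $L_k^{[m]}$ in
\eqref{eq:expansion}, and the remainder $R$, are bounded pointwise by
$Ch^{k+1}\mu$. Their norms are thus at most $Ch^k\Theta_h$.

\textit{3. The face term.}
In case (C) with $k$ even, $g_m=0$. In case (D), $g_m$ is continuous
and $|g_m|\le C\mu^{1/2}$. By \eqref{eq:chi} and \eqref{eq:inverse},
\[
 h^k|(g_m\chi^{[m]},v)_h|
 \le Ch^{k+1/2}\norm{\mu^{1/2}}\Dh(v)^{1/2}
 \le Ch^k\Theta_h\Dh(v)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Entropy identities and semidiscrete convergence}
Write $Q^m_{ij}=H_i(\DD_m)_{ij}$. For both methods $Q^m$ is a skew
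matrix with zero row and column sums. Its entries are $O(h^{d-1})$ and
vanish unless $x_j\in P_i$. The next lemma adapts the relative entropy
arguments of \cite{Ranocha,Liu} to a reference state with jumps.

\begin{lemma}[Relative entropy]\label{lem:relative}
If either method has an $\varepsilon_h$-approximation $Z$ with
$h^{-d/2}\varepsilon_h\to0$, then $\Eh\le C\varepsilon_h$.
\end{lemma}
\begin{proof}
Equation \eqref{eq:scheme} is a locally Lipschitz system of ordinary
differential equations for $w$. Put $e=w-Z$. We work on the maximal
interval on which $\max_i|e_i|\le\delta_0$. The constant $\delta_0$ is
so small that all states stay in a compact convex subset of
$\mathcal W$, and that the sign conditions on $\Lambda_m$ apply to
$(w^-,w^+)$.

\textit{1. Volume terms.}
Fix $m$ and omit it from the notation. Let
$\Psi(a,p)=\psi(a+p)-\psi(a)-f(a)\cdot p$ and
\[
 \Gamma(a,b,p,q)=(p-q)\cdot\bigl(F(a+p,b+q)-F(a,b)\bigr)
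 -\Psi(a,p)+\Psi(b,q).
\]
By \eqref{eq:tadmor}, $\Gamma=0$ when $a=b$. Also $\Gamma$ and its
gradient in $(p,q)$ vanish at $p=q=0$ for all $a,b$. Taylor's formula
in $b$, and then in $(p,q)$, gives
\[
 |\Gamma(a,b,p,q)|\le C|a-b|\,(|p|^2+|q|^2).
\]
By skewness, the volume part of $(N_h(w)-N_h(Z),e)_h$ equals
\begin{multline*}
 \sum_{i,j}Q_{ij}(e_i-e_j)\cdot\bigl(F(w_i,w_j)-F(Z_i,Z_j)\bigr)\\
 =\sum_{i,j}Q_{ij}\bigl(\Psi(Z_i,e_i)-\Psi(Z_j,e_j)\bigr)
 +\sum_{i,j}Q_{ij}\Gamma(Z_i,Z_j,e_i,e_j).
\end{multline*}
The first sum on the right is zero. The second is $O(\norm e^2)$,
because $|Z_i-Z_j|\le Ch$ whenever $Q_{ij}\ne0$.

\textit{2. Face terms.}
The face integrand is one half of
\[
 \jp e\cdot\Lambda(w^-,w^+)\jp e
 +\jp e\cdot\bigl(\Lambda(w^-,w^+)-\Lambda(Z^-,Z^+)\bigr)\jp Z .
\]
The first term is nonnegative, and it is at least $c|\jp e|^2$ in case
(D). Since $|\jp Z|\le Ch$, the second sums to $O(\norm e^2)$ by
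\eqref{eq:inverse}. Therefore
\begin{equation}\label{eq:onesided}
 (N_h(w)-N_h(Z),e)_h\ge c\,\Dh(e)-C\norm e^2 .
\end{equation}

\textit{3. Time integration.}
The relative entropy
$E=\sum_iH_i\bigl(\Phi(Z_i)-\Phi(w_i)+u(w_i)\cdot e_i\bigr)$ is
comparable to $\norm e^2$. Differentiation and \eqref{eq:scheme} give
\[
 E'=-(N_h(w)-N_h(Z),e)_h-(r(Z),e)_h
 -\bigl(u(w)-u(Z)-\Phi''(Z)e,\ Z_t\bigr)_h .
\]
The last term is $O(\norm e^2)$. By \eqref{eq:onesided},
\eqref{eq:approx}, and Young's inequality,
$E'\le CE+C\varepsilon_h^2$. Since $E(0)\le C\varepsilon_h^2$,
Gronwall's lemma gives $\norm e\le C\varepsilon_h$. Then
$\max_i|e_i|\le Ch^{-d/2}\varepsilon_h<\delta_0/2$ for small $h$, so
the interval is all of $[0,T]$. The triangle inequality finishes the
proof.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:corrected}]
For constant $v$ both terms in \eqref{eq:operator} vanish, the first
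because $Q^m$ is skew and $F_m$ is symmetric. This is conservation. For
$v=w$, the first term equals
\[
 \sum_m\sum_{i,j}Q^m_{ij}\bigl(\psi_m(w_i)-\psi_m(w_j)\bigr)=0 .
\]
Since $\partial_t\eta(w)=w\cdot\partial_tu(w)$, this proves
\eqref{eq:entropy}. By Lemma~\ref{lem:trunc}, $Z=W$ is an
$h^{k+1}$-approximation for the corrected method. As $k+1>d/2$,
Lemma~\ref{lem:relative} applies.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{thm:standard}]
Here $k>d/2$. By \eqref{eq:trunc}, $Z=W$ is an $h^k$-approximation, so
$\Eh\le Ch^k$. Part (a) and the first bound of part (b) follow from
Lemmas~\ref{lem:residual} and~\ref{lem:relative}. Under
\eqref{eq:thin},
\[
 \int_\Omega\frac{h\,dx}{h+\sigma^2}
 \le|\{\sigma\le\sqrt h\}|
 +\sum_{j\ge0}4^{-j}|\{\sigma\le2^{j+1}\sqrt h\}|\le C\sqrt h ,
\]
and hence $\Theta_h\le Ch^{1/4}$.
\end{proof}

\section{Examples with sharp rates}\label{sec:examples}

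In this section $k\ge2$ and the method is the standard one. Each lower
bound comes from an approximate solution of the adjoint scheme that is
correlated with the truncation error. Define
\[
 \Mh\varphi=A_0\varphi_t
 +\sum_m\bigl(A_mD_m\varphi-\Lambda_m^TJ_m\varphi\bigr).
\]

\begin{lemma}[Duality]\label{lem:dual}
Let $0<T_0\le T$ be fixed and let $b=b(h)\in[h,1]$. Suppose that
$\varphi(t)\in V_h$ is Lipschitz on $[0,T_0]$ and satisfies
\begin{gather*}
 |\varphi_i|+h|\partial_t\varphi_i|\le C,\qquad
 \norm\varphi+\norm{\Mh\varphi}\le Cb^{1/2},\\
 \Bigl|\int_0^{T_0}\sum_m(\tau_mL_k^{[m]},\varphi)_h\,dt\Bigr|\ge cb .
\end{gather*}
Then $\Eh\ge c'h^kb^{1/2}$ for some $c'>0$ and all small $h$.
\end{lemma}
\begin{proof}
We may assume $\Eh\le h^kb^{1/2}$. Then $e=w-W$ is uniformly small by
\eqref{eq:inverse}, and Lemma~\ref{lem:trunc} gives
\begin{multline*}
 h^k\sum_m\tau_mL_k^{[m]}=\partial_t\bigl(u(w)-u(W)\bigr)
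 +\sum_m(A_mD_me+\Lambda_mJ_me)\\
 +O\bigl(h^{k+1}+e^*+h^{-1}(e^*)^2\bigr).
\end{multline*}
Test with $\varphi$ and integrate by parts in time, using
$u(w)-u(W)=A_0e+O(|e|^2)$. Move $D_m$ and $J_m$ onto $\varphi$ by
skewness and symmetry, and apply \eqref{eq:freeze}. The terms linear in
$e$ become $-\int(e,\Mh\varphi)_h\,dt+O(\Eh\sup_t\norm\varphi)$. Hence
\[
 ch^kb\le C\bigl(\Eh b^{1/2}+h^{k+1}b^{1/2}+h^{-1}\Eh^2\bigr).
\]
The last two terms are $o(h^kb)$, because $b\ge h$ and $k\ge2$.
\end{proof}

\begin{lemma}[A standing sonic point]\label{lem:standing}
Let $d=1$. Suppose that a smooth vector field $\bl$ and a smooth speed
$\nu$ satisfy
\[
 A_1\bl=\nu A_0\bl,\qquad \nu(0,t)=0\quad(0\le t\le T),\qquad
 (\bl\cdot\tau_1)(0,0)\ne0 .
\]
Then $\Eh\ge ch^{k+1/2}$ for every interface flux. If $k$ is even and
$\Lambda_1=\lambda A_0$ with a positive Lipschitz function $\lambda$,
then $\Eh\ge ch^{k+1/4}$.
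\end{lemma}
\begin{proof}
Choose $T_0$ so that $(\bl\cdot\tau_1)(0,t)$ does not vanish on
$[0,T_0]$.

For the first claim, take a cell whose closure contains $0$. Let
$\varphi=\bl$ at its node $\xi_1$, and $\varphi=0$ at all other nodes.
This node is interior because $k\ge2$. Thus $\varphi$ has no jumps, and
$\Mh\varphi$ is supported in the cell. There $A_1\bl=O(h)$, so
$\Mh\varphi=O(1)$. Since $L_k(\xi_1)\ne0$, Lemma~\ref{lem:dual} applies
with $b=h$.

For the second claim, let $G(x)=G_0(x/\sqrt h)$ with a fixed nonzero
function $0\le G_0\in C_c^\infty(-1,1)$. Put
\[
 \varphi=G\,\bl\,\Bigl(L_k+\frac\nu\lambda L_{k-1}\Bigr).
\]
On the support of $\Mh\varphi$ we have $\nu=O(\sqrt h)$, while
$G'=O(h^{-1/2})$ and $\varphi_t=O(1)$. Apply \eqref{eq:freeze} first to
$\bl$ and then to the scalar factors. By Lemma~\ref{lem:parity},
\[
 A_1D\varphi=\frac{\nu G}h
 \Bigl(\chi-2k\frac\nu\lambda L_k\Bigr)A_0\bl+O(1),\qquad
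 \Lambda_1^TJ\varphi=\frac{\nu G}h\,\chi A_0\bl .
\]
The terms with $\chi$ cancel in $\Mh\varphi$, and $\nu^2/h=O(1)$. Thus
$\Mh\varphi$ is bounded and supported in an interval of length
$O(\sqrt h)$. Finally,
\[
 (\tau_1L_k,\varphi)_h=(\bl\cdot\tau_1)(0,t)\,(G,L_k^2)_h+O(h),
 \qquad (G,L_k^2)_h\ge c\sqrt h .
\]
Lemma~\ref{lem:dual} applies with $b=\sqrt h$.
\end{proof}

\subsection{Burgers equation with a sonic point}\label{sec:burgers}
Let $d=n=1$, $u=w$, $f(w)=w^2/2$, and $F(a,b)=(a^2+ab+b^2)/6$. Take the
initial value
\[
 g_0(x)=1+\sin x-\cos x .
\]
The solution is smooth for $T<1/\sqrt2$. Its zeros $0$ and $3\pi/2$ are
stationary and remain simple, so \eqref{eq:thin} holds. Since
$g_0^2=2+2\sin x-2\cos x-\sin2x$, we have
\begin{equation}\label{eq:g0}
 (g_0^2)^{(k+1)}(0)\ne0\qquad(k\ge2).
\end{equation}

\begin{theorem}\label{thm:burgers}
With the local Lax--Friedrichs flux, $\Eh\asymp h^{k+1/2}$ for every
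$k\ge2$. With a constant $\Lambda_1=\lambda>0$, $\Eh\asymp h^{k+1/4}$
for every even $k$.
\end{theorem}
\begin{proof}
By \eqref{eq:tau}, $\tau_1(0,0)=\frac13c_k(g_0^2)^{(k+1)}(0)\ne0$.
Lemma~\ref{lem:standing}, with $\bl=1$ and $\nu=W$, gives both lower
bounds. Theorem~\ref{thm:standard}(b) gives the second upper bound.

The local Lax--Friedrichs flux has
$\Lambda_1(a,b)=\max(|a|,|b|)+(a-b)/6\ge0$. Along the solution,
$A_1=W$ and $\Lambda_1=|W|$. In \eqref{eq:Z} take
\[
 \alpha_1=-\frac{\tau_1W}{2k(W^2+h^2)},\qquad
 \beta_1=\frac{\tau_1|W|}{2k(W^2+h^2)} .
\]
Then $g_1=0$ for both parities. The function $\mu=(|W|+h)^{-1}$ has
comparable values on each patch. Using $|W_t|\le C|W|$, we find
\[
 |\mathbf a|+|\partial_t\mathbf a|\le C\mu,\qquad
 |\partial_x\mathbf a|\le C\mu^2,\qquad
 |\tau_1+2kW\alpha_1|\le Ch\mu .
\]
By \eqref{eq:expansion} and \eqref{eq:R}, $|r(Z)|\le Ch^{k+1}\mu$. The
zeros of $W$ are simple, so $\norm\mu\le Ch^{-1/2}$. Hence $Z$ is an
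$h^{k+1/2}$-approximation, and Lemma~\ref{lem:relative} applies.
\end{proof}

\subsection{Euler equations with a stagnation point}
Consider a one-dimensional ideal gas with density $\rho$, velocity $v$,
pressure $p$, and adiabatic exponent $\gamma>1$. We use the Rusanov
interface flux and Ranocha's entropy-conservative volume
flux~\cite{RanochaFlux}, whose components are
\begin{gather*}
 F^\rho=\rho^{\ln}\{v\},\qquad F^{\rho v}=F^\rho\{v\}+\{p\},\\
 F^E=F^\rho\Bigl(\frac{v_av_b}2+\frac1{(\gamma-1)(\rho/p)^{\ln}}\Bigr)
 +\frac{p_av_b+p_bv_a}2 .
\end{gather*}
Here braces and the superscript $\ln$ denote the arithmetic and
logarithmic means over the two states $a,b$. The initial data are
\[
 \rho_0=1+\epsilon(1-\cos x),\qquad v_0=\epsilon\sin x,\qquad p_0=1 .
\]

\begin{theorem}\label{thm:euler}
Let $k$ be even. For sufficiently small fixed $\epsilon>0$ and $T>0$,
$\Eh\asymp h^{k+1/4}$.
\end{theorem}
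\begin{proof}
A unique smooth solution exists for short times
\cite[Chapter~5]{Dafermos}. Reflection symmetry gives
$v(0,t)=v(\pi,t)=0$. For small $\epsilon$ and $T$ the flow is subsonic,
and these are the only zeros of $v$ and are simple. Thus
\eqref{eq:thin} holds, and Theorem~\ref{thm:standard}(b) gives the
upper bound.

Let $\mathcal H$ be the total enthalpy. The vector
$\bl=(\mathcal H-v^2,v,-1)$ is a left eigenvector of the flux Jacobian
$A_1A_0^{-1}$ with eigenvalue $v$. Equivalently, $A_1\bl=vA_0\bl$. At
the origin $\bl=(\gamma/(\gamma-1),0,-1)$, and at $t=0$
\begin{align*}
 \bl(0)\cdot F(W(0),W(y))
 &=\frac{\gamma\,v_0(y)}{2(\gamma-1)}
   \Bigl(\frac{\rho_0(y)-1}{\log\rho_0(y)}-1\Bigr)\\
 &=\frac{\gamma\epsilon^2}{4(\gamma-1)}
   \bigl(\sin y-\tfrac12\sin2y\bigr)+O(\epsilon^3)
\end{align*}
in $C^{k+1}$. For even $k$, the $(k+1)$st derivative of
$\sin y-\frac12\sin2y$ at $0$ is $\pm(1-2^k)\ne0$. Hence
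$(\bl\cdot\tau_1)(0,0)\ne0$ for small $\epsilon$, and
Lemma~\ref{lem:standing} gives the lower bound.
\end{proof}

\subsection{A system with a vanishing speed}\label{sec:zero}
Let $d=1$, $\mathcal W=\{v\in\R^2:v_1>0\}$, and
\[
 \Phi(v)=\tfrac12|v|^2,\qquad \psi_1(v)=|v|,\qquad
 F_1(a,b)=\frac{a+b}{|a|+|b|}.
\]
This flux satisfies \eqref{eq:tadmor}. For small fixed $\epsilon>0$,
\[
 V(x,t)=\bigl(\cos(\epsilon g_0(x-t)),\ \sin(\epsilon g_0(x-t))\bigr)
\]
is a solution. Here $A_1=I-VV^T$, so $A_1V=0$ and $\sigma\equiv0$. Also
$\tau_1=c_k\partial_x^{k+1}V$. The product $a=V\cdot\tau_1$ is a
function of $x-t$, and at $x=t$ it equals
\[
 c_k\bigl(\cos(\epsilon g_0)\bigr)^{(k+1)}(0)
 =-\tfrac12c_k\epsilon^2(g_0^2)^{(k+1)}(0)+O(\epsilon^4).
\]
By \eqref{eq:g0}, $a\not\equiv0$ for small $\epsilon$.

Let $\varphi=aV$ at the node $\xi_1$ of every cell, and $\varphi=0$ at
all other nodes. Then $J\varphi=0$. By \eqref{eq:freeze} and $A_1V=0$,
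we have $\Mh\varphi=O(1)$. Moreover, uniformly in $t$,
\[
 (\tau_1L_k,\varphi)_h\longrightarrow
 \tfrac12\omega_1L_k(\xi_1)\int_0^{2\pi}a^2\,dx\ne0 .
\]
Lemma~\ref{lem:dual} with $b=1$ gives $\Eh\ge ch^k$ for every interface
flux.

\subsection{Two speeds crossing along a line}\label{sec:cross}
We now take $d=2$ and $\Lambda_m\equiv\lambda I$. We assume that
$\lambda=0$ and $k$ is even, or that $\lambda>0$ and $k$ is odd. The
test function will be the zero mode of a Dirac operator whose mass
changes sign, as in Jackiw and Rebbi~\cite{JR}.

\smallskip\noindent\textit{Step 1: the system.}
Let $w=(v,q,s)\in\R^2\times\R\times\R$ with $v_1>0$, and let
$\Phi=|w|^2/2$. Set
\[
 \psi_1=|v|+\tfrac12s\bigl((|v|-1)^2-q^2\bigr)+\tfrac12s^2,\qquad
 \psi_2=(|v|-1)q+|w|^2 .
\]
For the term $|v|$ in $\psi_1$ use the flux of Section~\ref{sec:zero}.
For the rest of $\psi_1$, and for $\psi_2$, use Tadmor's flux. When
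$|v|=1$ and $q=0$ we have $f_1=w$ and $f_2=2w$. With $V$ and $a$ as in
Section~\ref{sec:zero}, a solution is therefore
\[
 W=(V(x_1,t),0,s),\qquad s=\sin(x_2-2t).
\]
The vectors $\bl_1=(V,0,0)$ and $\bl_2=(0,1,0)$ satisfy
\begin{equation}\label{eq:dirac}
 A_1\bl_1=s\bl_1,\quad A_1\bl_2=-s\bl_2,\quad
 (A_2-2)\bl_1=\bl_2,\quad (A_2-2)\bl_2=\bl_1 .
\end{equation}
On their orthogonal complement, $A_1=I$ and $A_2=2I$. Thus
$\sigma=|s|$, and \eqref{eq:thin} holds.

Along an $x_1$-line, the $v$-component of $F_1$ is the mean of the two
values of $V$ plus $s$ times a smooth function, and the $q$-component
is zero. Along an $x_2$-line only the last component of $F_2$ varies.
Hence
\begin{equation}\label{eq:taus}
 \tau_1\cdot\bl_1=a+O(|s|),\qquad
 \tau_1\cdot\bl_2=\tau_2\cdot\bl_1=\tau_2\cdot\bl_2=0 .
\end{equation}

\smallskip\noindent\textit{Step 2: two patterns.}
Give the patterns the inner product
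$(y,z)_\omega=\sum_j\omega_jy(\xi_j)z(\xi_j)$. If $\lambda=0$, let $Y$
be the space of all patterns. If $\lambda>0$, let $Y=\chi^\perp$, which
consists of the patterns without jumps. Let $\Pi$ be the orthogonal
projection onto $Y$. The operator $B=\Pi\,hD|_Y$ is skew and does not
depend on $h$.

In both cases Lemma~\ref{lem:parity} gives $L_{k-1}\in Y$ and
$BL_{k-1}=-2k\Pi L_k$. Also $\Pi L_k\ne0$, since $L_k(\xi_1)\ne0$ and
$\chi(\xi_1)=0$. Thus $\Pi L_k$ is a nonzero element of the range of
$B$. Consequently there is an eigenvector $y$ of $-B^2$, with
eigenvalue $\theta^2$ for some $\theta>0$, such that
$(L_k,y)_\omega\ne0$. Put $z=By/\theta$. Then
\begin{equation}\label{eq:patterns}
 hDy=\theta z+\gamma_1\chi,\qquad hDz=-\theta y+\gamma_2\chi,\qquad
 \lambda Jy=\lambda Jz=0,
\end{equation}
with constants $\gamma_1,\gamma_2$ that vanish if $\lambda=0$. In the
next step all patterns are taken in the direction $x_1$.

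\smallskip\noindent\textit{Step 3: the test function.}
Let $G=\exp\bigl(\theta(\cos(x_2-2t)-1)/h\bigr)$, so that
$\partial_2G=-\theta sG/h$. The values of $G$ on a patch are
comparable, and $\norm{G^{1/2}}^2\asymp\sqrt h$. Since
$G\le\exp(-\theta s^2/(2h))$,
\begin{equation}\label{eq:G}
 |s|^i\,|\partial_2^jG|\le C_{ij}h^{(i-j)/2}G^{1/2}\qquad(i,j\ge0).
\end{equation}
The operator $D_2$ is exact on linear functions, so \eqref{eq:G} with
$j=2$ gives $D_2G=\partial_2G+O(G^{1/2})$.

Put $\varphi_0=aG(\bl_1y+\bl_2z)$. By \eqref{eq:freeze},
\eqref{eq:dirac}, and \eqref{eq:patterns},
\begin{align*}
 A_1D_1\varphi_0&=\frac{saG}h\Bigl(\theta(\bl_1z+\bl_2y)
   +(\gamma_1\bl_1-\gamma_2\bl_2)\chi\Bigr)+O(G^{1/2}),\\
 \partial_t\varphi_0+A_2D_2\varphi_0
 &=a\,\partial_2G\,(\bl_1z+\bl_2y)+O(G^{1/2}).
\end{align*}
The terms with $\bl_1z+\bl_2y$ cancel in the sum, and
$\lambda J_m\varphi_0=0$ for $m=1,2$.

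If $\lambda=0$, put $\varphi_1=0$. Otherwise put
\[
 \varphi_1=\lambda^{-1}saG(\gamma_1\bl_1-\gamma_2\bl_2)L_1 .
\]
Since $hJL_1=\chi$, the term $-\lambda J_1\varphi_1$ cancels the term
with $\chi$ above, and $J_2\varphi_1=0$. By \eqref{eq:dirac}, the other
terms of $\Mh\varphi_1$ are bounded by the maximum over the patch of
$C(s^2G/h+G+|s\,\partial_2G|)$. This is $O(G^{1/2})$ by \eqref{eq:G}.
Hence $\varphi=\varphi_0+\varphi_1$ satisfies
\[
 |\varphi|+h|\varphi_t|\le C,\qquad
 \norm\varphi+\norm{\Mh\varphi}\le Ch^{1/4}.
\]

\smallskip\noindent\textit{Step 4: the correlation.}
The quadrature sum of $|s|G$ is $O(h)$. By \eqref{eq:taus},
\[
 \sum_m(\tau_mL_k^{[m]},\varphi)_h
 =\bigl(a^2L_k^{[1]}y^{[1]},G\bigr)_h+O(h).
\]
The first term on the right is a product of two one-dimensional sums.
The sum in $x_1$ tends to $\frac12(L_k,y)_\omega\int a^2\,dx_1\ne0$,
uniformly in $t$. The sum in $x_2$ is at least $c\sqrt h$.
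Lemma~\ref{lem:dual} with $b=\sqrt h$ gives $\Eh\ge ch^{k+1/4}$.

\begin{proof}[The proof of Theorem~\ref{thm:sharp}]
For (a), take $d=1$, $u=f=w$, $F(a,b)=(a+b)/2$, and $W=\sin(x-t)$, so
that $\sigma=1$. Let $\varphi=\tau_1L_k$. Since $DL_k=0$ for odd $k$,
\eqref{eq:freeze} gives $\Mh\varphi=O(1)$. Also
$(\tau_1L_k,\varphi)_h\to k^{-1}\int\tau_1^2\,dx>0$, and
Lemma~\ref{lem:dual} applies with $b=1$.

Part (b) was proved in Section~\ref{sec:zero}. Part (c) is
Theorem~\ref{thm:burgers} when $\lambda>0$ and $k$ is even, and
Section~\ref{sec:cross} covers the other two cases.

To raise the dimension of an example, take $\psi_m=|w|^2/2$ and
$F_m(a,b)=(a+b)/2$ in the added directions. Then $A_m=I$ there, so the
condition on $\sigma$ is preserved. The exact and discrete solutions do
not depend on the added variables, and the lower bound persists.
\end{proof}

\section{Concluding Remarks}\label{sec:concluding}
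The accuracy of the entropy stable DGSEM on uniform periodic meshes is
governed by the two highest Legendre modes and by the set where a
characteristic speed vanishes. With a strictly dissipative flux and
$k\ge2$, the worst-case order is $k+1$, $k+\frac14$, or $k$, according
as the speeds do not vanish, satisfy \eqref{eq:thin}, or are
unrestricted. A skew derivative-jump term restores order $k+1$ in every
case and leaves the entropy identity unchanged.

Our upper bounds use congruent neighboring cells, and we have not
treated unstructured meshes, physical boundaries, or time
discretization. The entries of Table~\ref{tab} are worst-case orders,
so a particular system or flow may converge faster. We report no
computations, and the effect of the correction on the time step and on
under-resolved flows remains to be studied.

\begin{thebibliography}{99}
\bibitem{CZZ} W.~Cao, Z.~Zhang, and Q.~Zou,
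\emph{Superconvergence of discontinuous Galerkin methods for linear
hyperbolic equations}, SIAM J. Numer. Anal. \textbf{52} (2014),
2555--2573.

\bibitem{CFNF} M.~H. Carpenter, T.~C. Fisher, E.~J. Nielsen, and S.~H.
Frankel, \emph{Entropy stable spectral collocation schemes for the
Navier--Stokes equations: discontinuous interfaces}, SIAM J. Sci.
Comput. \textbf{36} (2014), B835--B867.

\bibitem{CS} T.~Chen and C.-W. Shu, \emph{Entropy stable high order
discontinuous Galerkin methods with suitable quadrature rules for
hyperbolic conservation laws}, J. Comput. Phys. \textbf{345} (2017),
427--461.

\bibitem{CLS} X.-K. Chen, Y.~Liu, and C.-W. Shu, \emph{The error
estimate of entropy-stable discontinuous Galerkin methods for
hyperbolic conservation laws}, arXiv:2608.06642, 2026.

\bibitem{Dafermos} C.~M. Dafermos, \emph{Hyperbolic conservation laws
in continuum physics}, 4th ed., Springer, 2016.

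\bibitem{FC} T.~C. Fisher and M.~H. Carpenter, \emph{High-order entropy
stable finite difference schemes for nonlinear conservation laws:
finite domains}, J. Comput. Phys. \textbf{252} (2013), 518--557.

\bibitem{Gassner} G.~J. Gassner, \emph{A skew-symmetric discontinuous
Galerkin spectral element discretization and its relation to SBP-SAT
finite difference methods}, SIAM J. Sci. Comput. \textbf{35} (2013),
A1233--A1253.

\bibitem{GWK} G.~J. Gassner, A.~R. Winters, and D.~A. Kopriva,
\emph{Split form nodal discontinuous Galerkin schemes with
summation-by-parts property for the compressible Euler equations},
J. Comput. Phys. \textbf{327} (2016), 39--66.

\bibitem{HG} F.~J. Hindenlang and G.~J. Gassner, \emph{On the order
reduction of entropy stable DGSEM for the compressible Euler
equations}, Spectral and High Order Methods for Partial Differential
Equations ICOSAHOM 2018, Springer, 2020, 21--44.

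\bibitem{HS} J.~Huang and C.-W. Shu, \emph{Error estimates to smooth
solutions of semi-discrete discontinuous Galerkin methods with
quadrature rules for scalar conservation laws}, Numer. Methods Partial
Differential Equations \textbf{33} (2017), 467--488.

\bibitem{JR} R.~Jackiw and C.~Rebbi, \emph{Solitons with fermion number
$1/2$}, Phys. Rev. D \textbf{13} (1976), 3398--3409.

\bibitem{Liu} Y.~Liu, \emph{A merged-cell discontinuous Galerkin method
for scalar conservation laws on curved domains}, arXiv:2609.32107,
2026.

\bibitem{LSZ} Y.~Liu, C.-W. Shu, and M.~Zhang, \emph{Sub-optimal
convergence of discontinuous Galerkin methods with central fluxes for
linear hyperbolic equations with even degree polynomial
approximations}, J. Comput. Math. \textbf{39} (2021), no.~4.

\bibitem{RanochaFlux} H.~Ranocha, \emph{Entropy conserving and kinetic
energy preserving numerical methods for the Euler equations using
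summation-by-parts operators}, Spectral and High Order Methods for
Partial Differential Equations ICOSAHOM 2018, Springer, 2020, 525--535.

\bibitem{Ranocha} H.~Ranocha, \emph{Convergence of entropy-conservative
summation-by-parts discretizations to smooth solutions of hyperbolic
conservation laws}, arXiv:2607.27049, 2026.

\bibitem{Tadmor} E.~Tadmor, \emph{The numerical viscosity of entropy
stable schemes for systems of conservation laws.~I}, Math. Comp.
\textbf{49} (1987), 91--103.

\bibitem{WDZ} Z.~A. Worku, D.~C. Del Rey Fern\'andez, and D.~W. Zingg,
\emph{Convergence of entropy-stable continuous summation-by-parts
discretizations of symmetric hyperbolic conservation laws},
arXiv:2603.18369, 2026.

\bibitem{ZS} Q.~Zhang and C.-W. Shu, \emph{Error estimates to smooth
solutions of Runge--Kutta discontinuous Galerkin method for
symmetrizable systems of conservation laws}, SIAM J. Numer. Anal.
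\textbf{44} (2006), 1703--1720.
\end{thebibliography}
\end{document}
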